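\documentstyle[prl,aps,preprint]{revtex}

\begin{document}
\draft

\title{Exact Line Shape for Resonant Tunneling Between Quantum Hall Edges\\
Beyond the Scaling Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The current through a resonant level between two Laughlin edges, or two
Luttinger liquids, is calculated exactly at arbitrary temperature, bias,
detuning and barrier asymmetry. One condition is imposed: the coupling of the
level's charge to its surroundings is set so that tunneling has scaling
dimension $1/2$. The current is then a derivative of the phase shift of an
explicit Schr\"odinger equation. The formula covers quasiparticle tunneling at
every Laughlin fraction and electron tunneling at every Luttinger parameter
$g>1/2$. Sequential tunneling, the universal $\nu=1/3$ line shape and the known
$g=1/2$ solution are limits of it.
\end{abstract}

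\narrowtext

A tunneling resonance is a sensitive probe of the conductors on either side of
it. When these are Luttinger liquids, as the edges of a fractional quantum Hall
fluid are\cite{wen}, the Breit--Wigner form fails\cite{kf}. Moon, Yi, Kane,
Girvin and Fisher\cite{moon} showed that at low temperature the conductance at
$\nu=1/3$ becomes a universal function of one variable, and they computed it by
Monte Carlo simulation.

That function is now known exactly. It describes a structureless point contact,
which Fendley, Ludwig and Saleur solved by the Bethe ansatz, also at finite
bias\cite{fls}. A formula for general Luttinger parameter was conjectured in
Ref.~\onlinecite{fles} and derived by Bazhanov, Lukyanov and
Zamolodchikov\cite{blz}. Following an observation of Dorey and Tateo\cite{dt},
they expressed it through a scattering phase.

The point contact, however, retains no memory of the resonant state. A real
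level has an energy and two partial widths, and its line shape evolves with
temperature from sequential tunneling\cite{chamon} to the universal form. This
evolution has been studied for weak interactions\cite{weak},
numerically\cite{num}, and recently for anyons in an antidot\cite{thamm}. To our
knowledge it has been found exactly only for noninteracting electrons and at the
free-fermion point $g=1/2$ of Komnik and Gogolin\cite{kg}. A self-dual model
with Fermi-liquid leads has also been solved on resonance\cite{bss}.

Here we obtain the full current--voltage characteristic on a continuous line of
interacting models. The line joins the two free-fermion points and extends to
quasiparticle tunneling at $\nu=1/3,1/5,\ldots$. Its equilibrium properties have
been studied before. Rylands and Andrei\cite{ra} found the thermodynamics for
equal barriers by the Bethe ansatz. In another range of parameters the
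Hamiltonian is the dual form of the ``paperclip'' model, and for that model and
its relatives Lukyanov, Zamolodchikov and Vitchev proposed partition functions
built from differential equations similar to ours\cite{clip,lukyanov}. Those
works do not give the current through the level, and we do not assume their
results.

We first define the model. A level with occupation $n_d=d^\dagger d=0,1$ lies
between edges $L$ and $R$, whose chemical potentials are $\mu_{L,R}=\pm V/2$.
The Hamiltonian is $H_0+H_T$, where $H_0$ consists of free bosons $\phi$ and the
level energy $\epsilon n_d$, and
\begin{equation}
H_T=Q_L+Q_R+{\rm h.c.},\qquad
Q_L=t_L d^\dagger\psi_L e^{-i\mu_L t},\qquad
Q_R=t_R\, d\,\psi_R^\dagger e^{i\mu_R t}.
\label{model}
\end{equation}
Here $\psi_j=e^{i{\bf e}_j\cdot\phi(0)}$, and $d$ commutes with the bosons. We
use units $\hbar=k_B=2\pi T=1$. A neutral product of vertices
$e^{i{\bf k}_i\cdot\phi}$ at imaginary times $\tau_i$ then has the average
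$\prod_{i<j}[\tau_i-\tau_j]^{{\bf k}_i\cdot{\bf k}_j}$, where
$[\tau]=|2\sin(\tau/2)|$. Define
\begin{equation}
\gamma_j=\pi t_j^2,\qquad \gamma=\gamma_L+\gamma_R,\qquad
a={\textstyle\frac12}({\bf e}_L-{\bf e}_R)^2 .
\end{equation}
For quasiparticles of charge $e^*=\nu e$ crossing a Hall bar through an antidot,
$a=\nu$. For electrons passing through a dot between two Luttinger liquids,
$a=1/g$.

The charge on the level also couples to the edge densities and to the noise of a
resistive gate, which is one more component of $\phi$. A unitary transformation
removes these couplings and adds a common vector to ${\bf e}_L$ and ${\bf e}_R$,
leaving $a$ unchanged\cite{kg,lehur}. We assume that
\begin{equation}
{\bf e}_L^2={\bf e}_R^2=1,\qquad 0<a<2 .
\label{line}
\end{equation}
If the capacitive couplings are symmetric, this fixes one parameter. For an
antidot, a gate component of length $\sqrt{1-\nu}$ suffices.

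Our result is the following. On the half line $r>0$ let $U=U_0+U_1$, with
\begin{equation}
U_0=\frac{4(\gamma_L-\gamma_R)^2-\frac14}{\sinh^2 r}
+\frac{4\epsilon^2+\frac14}{\cosh^2 r},\qquad
U_1=16\gamma_L\gamma_R\,\frac{(\cosh r)^{2-2a}}{\sinh^2 r}.
\label{pot}
\end{equation}
Let $\Phi$ solve $-\Phi''+U\Phi=V^2\Phi$, with $\Phi\propto r^{1/2+2\gamma}$ at
small $r$ and $\Phi\to\sin(Vr+\Theta)$ at large $r$. {\it The number of
particles passing from $L$ to $R$ per unit time is}
\begin{equation}
I=\frac{1}{\pi V}\int_0^\infty U_1\,\Phi^2\,dr .
\label{main}
\end{equation}
We derive this to all orders in $t_L$ and $t_R$. The real-time series is first
related to a partition function at imaginary bias. That partition function is
then written as a matrix integral and evaluated.

The currents into and out of the level are $2\,{\rm Im}\langle Q_L\rangle$ and
$2\,{\rm Im}\langle Q_R\rangle$. They are equal in the steady state, so we may
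combine them as Meir and Wingreen did\cite{mw}:
\begin{equation}
I=\frac2\gamma\,{\rm Im}\langle O\rangle,\qquad O=\gamma_RQ_L+\gamma_LQ_R .
\label{O}
\end{equation}
In the interaction picture, evolve $O$ to negative times by
$dO(t)/dt=-i[H_T(t),O(t)]$, with $O(0)=O$. Each term of $O(t)$ is a level
operator times a product of vertices at times between $t$ and $0$. Label it by
$(p,q)$, the net numbers of factors $Q_L$ and $Q_R$. Then $|p-q|\le1$, and its
total vector is ${\bf k}=p{\bf e}_L-q{\bf e}_R$.

Moving a new vertex ${\bf k}'$ at time $t$ through such a product gives a phase
$e^{\pm i\pi{\bf k}\cdot{\bf k}'}$, apart from contact terms. A cluster of
$l\ge2$ vertices, with total vector ${\bf k}$ and size $\tau$, has integrated
weight $\tau^{(l+{\bf k}^2)/2-1}$. Under (\ref{line}) the exponent is positive
except for a neutral pair. The only contact term is therefore
$\{\psi_j(t),\psi_j^\dagger(t')\}=2\pi\delta(t-t')$, between the new vertex and
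the one added just before it.

We claim that $O(t)$ contains only terms with $p,q\ge0$, and that its neutral
part $O_0(t)$ does not involve $n_d$. The proof is by induction on the order. A
neutral term is formed from $(1,0)$ or $(0,1)$. In the first case the old term
is $d^\dagger A$, with $A$ a boson operator, and
\begin{equation}
[d\,\psi_L^\dagger,\,d^\dagger A]=\psi_L^\dagger A-n_d\{\psi_L^\dagger,A\}.
\end{equation}
Since ${\bf e}_L^2=1$, the anticommutator is a pure contact term. It requires
that the preceding step added a vertex $\psi_L$ to a neutral term, or that this
$\psi_L$ is the one in $O$ itself. The case $(0,1)$ is the same.

Now a neutral term without $n_d$ commutes with $H_T(t)$, except for a contact
term that removes its last vertex and returns it to $(1,0)$ or $(0,1)$. No vertex
can be added to it, so negative $p$ and $q$ are never reached, and only the
vertex in $O$ can produce $n_d$. Integrating half of the delta function, we find
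that $Q_L$ produces $-i\gamma_Ln_d$ and $Q_R$ produces $+i\gamma_Rn_d$. These
cancel in (\ref{O}), which proves the claim.

Put $V=-im$. The steady value of $\langle O\rangle$ is the free average
$J(m)=\langle O_0(-\infty)\rangle_0$. In any term, an interval of length
$\Delta t$ with label $(p,q)$ carries the bias factor $e^{-m(p+q)\Delta t/2}$,
and the boson correlator decays as $e^{-{\bf k}^2\Delta t/2}$. By the claim,
$p+q\ge1$ and ${\bf k}^2=(p-q)^2+2apq>0$ on every interval. Each coefficient of
$J$ is thus the Laplace transform of an exponentially decaying distribution. It
is analytic and polynomially bounded for ${\rm Re}\,m\ge0$. (The lowest order
also contains a real, cutoff-dependent constant.) Carlson's theorem states that
a function which is analytic and polynomially bounded in a right half plane
vanishes if it vanishes on a real arithmetic progression. It is therefore enough
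to find $J$ at $m=2,4,6,\ldots$.

At these values $e^{2\pi\mu_j}=1$, and so
\begin{equation}
\rho(t)=e^{-2\pi H_0}\,T_\tau\exp\Big[-\int_0^{2\pi}H_T(t-i\tau)\,d\tau\Big]
\end{equation}
obeys $d\rho/dt=-i[H_T(t),\rho]$. Both $Z={\rm Tr}\,\rho(t)$ and
${\rm Tr}\,\rho(t)O(t)$ are independent of $t$. As $t\to-\infty$ the charged
terms of $O(t)$ are suppressed at least by $e^{-m|t|/2}$. The vertices of $O_0$
stay near time zero and, being neutral, decouple from those of $\rho$. Hence
${\rm Tr}\,\rho(0)O=ZJ$. An insertion of $Q_j$ in $Z$ is generated by
$-(\gamma_j/2\pi)\partial_j$, where $\partial_j=\partial/\partial\gamma_j$.
This gives
\begin{equation}
J(m)=-\frac{\gamma_L\gamma_R}{2\pi}(\partial_L+\partial_R)\ln Z,
\qquad m=2,4,\ldots ,
\label{JZ}
\end{equation}
the analog of the point-contact relation of Refs.~\onlinecite{fles,blz}.

We turn to the evaluation of $Z$. Its expansion is a Coulomb gas on a circle, in
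which entries into the level alternate with exits. Let $L,R$ be the sets of
times of entry from the two sides and $L',R'$ the sets of times of exit.
Neutrality requires $|L|=|L'|=N_L$ and $|R|=|R'|=N_R$. Write $\Delta_L$ for the
product of $[\tau-\tau']$ over pairs within $L$, and $(LR)$ for the product over
pairs with one member in each set. Up to a constant, a configuration has the
weight
\begin{equation}
t_L^{2N_L}t_R^{2N_R}\,e^{-\epsilon_L(\vartheta-\pi)}\,
e^{im(\sum_{R'}\tau-\sum_R\tau)}\,
\frac{\Delta_L\Delta_R\Delta_{L'}\Delta_{R'}}{(LR)(L'R')}\,
{\cal X}^{a-1}{\cal Y}^{\alpha-1}
\label{gas}
\end{equation}
with $\alpha=0$. Here $\vartheta$ is the total time for which the level is
occupied, $\epsilon_L=\epsilon+im/2$, and
\begin{equation}
{\cal X}=\frac{(LR')(RL')}{(LR)(L'R')},\qquad
{\cal Y}=\frac{(LL')(RR')}{(LR)(L'R')}.
\end{equation}

A logarithmic divergence occurs when an entry and an exit on the same side
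coincide. We regulate it by taking $\alpha>0$, a device similar to that of
Ref.~\onlinecite{lukyanov}. To see that it is harmless, call such a pair a
dipole if it is shorter than a small cutoff $\tau_0$. A dipole has fugacity
$t_j^2\tau_0^\alpha/\alpha$. Up to terms that vanish with $\tau_0$, it interacts
with other vertices only through factors $[\tau-\tau']^{\pm\alpha}$. Expand
these in Mayer bonds, each of order $\alpha$. Because
$\int_0^{2\pi}\ln[\tau]\,d\tau=0$, a dipole held by one bond can be removed at
the price of a factor of order $\alpha$. After all such removals, a group of
dipoles still attached to the other vertices has more bonds than dipoles. Only
detached groups survive as $\alpha\to0$. They multiply the partition function
with cutoff $\tau_0$ by a real factor independent of $m$, which adds a real
constant to $J$ and does not affect $I$.

The gas (\ref{gas}) has a geometric meaning. Take $N_R=N$ and $N_L=N+n$ with
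$n\ge0$, and put $M=2N+n$. Let $z$ be the $M\times M$ diagonal matrix of the
numbers $e^{i\tau_i}$, where $\tau_i$ runs over the entries. Introduce the
unitary matrix
\begin{equation}
\Omega=1+(e^{i\vartheta}-1)\frac{uu^\dagger}{|u|^2},\qquad
u\in{\bf C}^M,\quad |u|^2=[\vartheta].
\end{equation}
The eigenvalues $e^{i\tau_j'}$ of $\Omega z$ alternate with those of $z$. Every
alternating set of exits arises from exactly one choice of $\vartheta$ and the
$|u_i|$, and\cite{fr}
\begin{equation}
|u_i|^2=\frac{\prod_j[\tau_i-\tau_j']}{\prod_{l\ne i}[\tau_i-\tau_l]},\qquad
\frac{\Delta_{L'\cup R'}}{\Delta_{L\cup R}}\,d^M\tau'
=d\vartheta\;\delta(|u|^2-[\vartheta])\,\frac{d^{2M}u}{\pi^M},
\label{jac}
\end{equation}
with the phases of the $u_i$ integrated over. The normalized eigenvectors of
$\Omega z$ have components $u_iu_j'/(e^{i\tau_i}-e^{i\tau_j'})$. Here $|u_j'|^2$
is given by the first formula in (\ref{jac}) with entries and exits exchanged.

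Let $E$ be the span of the eigenvectors of $z$ belonging to $R$, and $F$ the
span of the eigenvectors of $\Omega z$ belonging to $R'$. We use the same
letters for orthonormal frames of these subspaces. The eigenvalues
$\eta_1,\ldots,\eta_N$ of $E^\dagger FF^\dagger E$ are the squared cosines of
the angles between them. The Cauchy determinant and (\ref{jac}) give
\begin{equation}
|\det E^\dagger F|^2=\frac{\Delta_R^2\Delta_{R'}^2}{(RR')^2}
\prod_R|u_i|^2\prod_{R'}|u_j'|^2={\cal X},
\end{equation}
so that ${\cal X}=\prod_i\eta_i$. Likewise the Cauchy--Vandermonde determinant
gives
\begin{equation}
|\det(u,zu,\ldots,z^{n-1}u,E,F)|^2=\frac{\Delta_L^2\Delta_{R'}^2}{(LR')^2}
\prod_L|u_i|^2\prod_{R'}|u_j'|^2={\cal Y}.
\label{Y}
\end{equation}

The remaining fraction in (\ref{gas}) is the product of three factors. The
first, $\Delta_L^2\Delta_R^2$, turns the integral over entries into $(2\pi)^M$
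times the Haar average of $z$ over $U(N_L)\times U(N_R)$. The second is the
Jacobian in (\ref{jac}). The third is $(L'R')^{-2}$, and the sum over choices of
$R'$ with this weight equals
\begin{equation}
\int dF\;\delta(F,\Omega zF),
\label{fixed}
\end{equation}
where $F$ now runs over all $N$-dimensional subspaces. Indeed, the fixed points
of $F\mapsto\Omega zF$ are the choices of $R'$, and the linearized map has
eigenvalues $e^{i(\tau'_l-\tau'_j)}$ with $l\in L'$, $j\in R'$. At a fixed point
the bias factor in (\ref{gas}) is $(\det F^\dagger\Omega E/\det F^\dagger E)^m$.

Next we simplify ${\cal Y}$. Let $W=E+F$, let $v$ be the component of $u$ in the
$n$-dimensional space $W^\perp$, and put $\Lambda=|v|^2$. Since $zE=E$ and
$zF=\Omega^{-1}F$, the matrix $z$ maps $W$ into $W_+=W+{\bf C}v$. Extend $z|_W$
to a unitary $z_0$ which is the identity on $W_+^\perp$. Then $z=z_0h$, where
$h$ acts only on $W^\perp$. The measure (\ref{fixed}) and the bias factor are
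unchanged when $z$ is multiplied on the right by a unitary of $W^\perp$, so $h$
is Haar distributed.

The range of $z-h$ lies in $W_+$. By induction, $z^ju$ therefore equals $h^jv$
modulo $W$ and $v,\ldots,h^{j-1}v$. Equation (\ref{Y}) becomes
\begin{equation}
{\cal Y}=\Lambda^n\,\Delta_h^2\prod_{l=1}^n\omega_l\;\prod_{i=1}^N(1-\eta_i).
\end{equation}
Here $\Delta_h$ is the modulus of the Vandermonde determinant of the eigenvalues
of $h$, and the $\omega_l$ are the squared moduli of the components of $v/|v|$
in its eigenbasis. For $n\ge1$ the Dyson and Dirichlet integrals give
\begin{equation}
\Big\langle\Big(\Delta_h^2\prod_l\omega_l\Big)^{\alpha-1}\Big\rangle_h
=\frac{\Gamma(1+n\alpha)}{n!\,\Gamma(1+\alpha)^n}\,
\frac{\Gamma(n)\Gamma(\alpha)^n}{\Gamma(n\alpha)}=\alpha^{1-n}.
\end{equation}

The rest of the $z$ average in (\ref{fixed}) requires that the angles $\eta'$
between $E$ and $\Omega^{-1}F$ equal $\eta$, and leaves
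$\int d^N\eta\,\delta(\eta-\eta')$ over ordered angles. Both $\eta'$ and the bias
factor depend on $u$ only through its component $u_W$ in $W$, while
$\pi^{-n}d^{2n}v=\Lambda^{n-1}d\Lambda/\Gamma(n)$. Collecting factors, the sector
$(N,n)$ contributes
\begin{equation}
\frac{(2\gamma_L/\alpha)^n}{n!}\,\Gamma(1+s)\,(4\gamma_L\gamma_R)^N\,
{\rm Tr}\Big[{\cal K}_s\prod_i f(\eta_i)\Big],
\label{sector}
\end{equation}
where $s=n\alpha$ and $f(\eta)=\eta^{a-1}(1-\eta)^{\alpha-1}$. The trace is the
integral of the diagonal of the kernel of the operator
\begin{equation}
({\cal K}_sP)(\eta)=\int_0^{2\pi}\!d\vartheta\,e^{-\epsilon_L(\vartheta-\pi)}
\int_{\Lambda>0}\!\frac{d^{4N}u_W}{\pi^{2N}}\,\frac{\Lambda^{s-1}}{\Gamma(s)}
\Big(\frac{\det F^\dagger\Omega E}{\det F^\dagger E}\Big)^{m}P(\eta'),
\label{K}
\end{equation}
which acts on symmetric functions $P$. In this formula
$\Lambda=[\vartheta]-|u_W|^2$, and $\Lambda^{s-1}/\Gamma(s)$ means
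$\delta(\Lambda)$ when $s=0$. The interaction parameter $a$ now appears only in
the one-body factor $f$.

To diagonalize ${\cal K}_s$, first let $s$ be an integer and reset $M=2N+s$.
Then (\ref{K}) is an average over conjugacy classes of $U(M)$, applied to the
function $(\det F^\dagger E)^mP(\eta)$. By Schur's lemma it is a number on each
irreducible representation.

We use the known spherical functions of the complex Grassmannian\cite{sph}. Let
$P_k$ be the monic Jacobi polynomials for the weight $\eta^m(1-\eta)^s$ on
$[0,1]$, and let $k_1>\cdots>k_N\ge0$. For
\begin{equation}
P(\eta)=\det[P_{k_i}(\eta_j)]\Big/\prod_{i<j}(\eta_i-\eta_j),
\label{slater}
\end{equation}
the function $(\det F^\dagger E)^mP$ belongs to a single representation. Its
shifted highest weights $\ell_i=\lambda_i+\frac{M+1}2-i$ are the numbers
$k_i+m+\frac{s+1}2$, the numbers $-k_i-\frac{s+1}2$, and the $s$ numbers
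$\frac{s-1}2,\frac{s-3}{2},\ldots,\frac{1-s}2$. Weyl's formula for its character
reads
\begin{equation}
\frac{[\vartheta]^{M-1}}{(M-1)!}\,\frac{{\rm ch}(\Omega)}{{\rm ch}(1)}
=\sum_j\frac{e^{i\ell_j\vartheta}}{\prod_{l\ne j}(i\ell_j-i\ell_l)} .
\end{equation}
The $\vartheta$ integral gives the eigenvalue
$(e^{\pi\epsilon_L}+(-1)^Me^{-\pi\epsilon_L})/\prod_j(\epsilon_L-i\ell_j)$,
which is
\begin{equation}
\frac{2\pi}{\Gamma(b_-)\Gamma(b_+-m)}\prod_{i=1}^N\frac1{(k_i+b_+)(k_i+b_-)},
\qquad b_\pm=\frac{1+s+m}{2}\pm i\epsilon .
\label{eig}
\end{equation}

The prefactor in (\ref{eig}) equals
$\int_0^{2\pi}d\vartheta\,e^{-\epsilon_L(\vartheta-\pi)}[\vartheta]^{s-1}/\Gamma(s)$,
and the coefficients of $P_k$ are rational in $s$. After multiplication by
$2^{-s}\Gamma(s)$, both sides of the eigenvalue equation are therefore analytic
and polynomially bounded in a right half plane of $s$. By Carlson's theorem and
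analytic continuation, (\ref{slater}) and (\ref{eig}) hold for every $s>0$.

These are the states and weights of free fermions, as in the singlet sector of a
matrix model. The number $(k+b_+)(k+b_-)$ is the eigenvalue on $P_k$ of
\begin{equation}
{\cal H}=-\eta(1-\eta)\partial_\eta^2-\big(m+1-(m+s+2)\eta\big)\partial_\eta+b_+b_- .
\end{equation}
The sum of (\ref{sector}) over $N$ is thus proportional to the Fredholm
determinant $\det(1+4\gamma_L\gamma_Rf{\cal H}^{-1})$. Such a determinant is the
ratio of the perturbed and unperturbed Wronskians of the solutions regular at
the two ends\cite{jost}. With $w=1-\eta$ and $D=w\partial_w$, the equation
$({\cal H}+4\gamma_L\gamma_Rf)\chi=0$ reads
\begin{equation}
D(D+s)\chi=w(D+b_+)(D+b_-)\chi+4\gamma_L\gamma_R\,w^\alpha(1-w)^{a-1}\chi .
\label{ode}
\end{equation}
Let $\chi_s$ be the solution equal to $1$ at $w=0$, and let
$C_s=\lim_{\eta\to0}\eta^m\chi_s$. The determinant is $C_s$ divided by its
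hypergeometric value $\Gamma(1+s)\Gamma(m)/\Gamma(b_+)\Gamma(b_-)$. The total
contribution of a given $n\ge0$ is then
\begin{equation}
Z_n=\frac{2\pi}{\Gamma(m)}\,\frac{(2\gamma_L/\alpha)^n}{n!}\,\Pi(n\alpha)\,C_{n\alpha},
\qquad \Pi(s)=\frac{\Gamma(b_+)}{\Gamma(b_+-m)} .
\label{Zn}
\end{equation}
Exchanging $L$ and $R$ conjugates the weights. Since $C_s$ is real and the
polynomial $\Pi$ obeys $\Pi(s)^*=\Pi(-s)$, we obtain $Z_{-n}$ from (\ref{Zn}) by
replacing $\gamma_L^n$ with $\gamma_R^n$ and $\Pi(n\alpha)$ with $\Pi(-n\alpha)$.

It remains to sum over $n$ and remove the regulator. Put $x=2\gamma_L$ and
$y=2\gamma_Rw^\alpha$, and consider
\begin{equation}
\Psi=\sum_{n\ge0}\frac{(x/\alpha)^n}{n!}\chi_{n\alpha}
+\sum_{n>0}\frac{(y/\alpha)^n}{n!}\chi_{n\alpha}
=e^{(x+y)/\alpha}\sum_{k\ge0}w^kc_k(x,y),
\end{equation}
which defines power series $c_k$. Because $w^s\chi_s$ solves (\ref{ode}) with
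$s$ replaced by $-s$, the function $\Psi$ solves (\ref{ode}) with $s$ replaced
by the operator $\alpha(x\partial_x-y\partial_y)$. The coefficient of $w^0$ in
$\Psi$ obeys $\alpha^2\partial_x\partial_y\Psi=\Psi$ and reduces to
$e^{x/\alpha}$ and $e^{y/\alpha}$ on the axes, so $c_0=1$.

For $k\ge1$, the equation expresses
\begin{equation}
\big((k+x+\alpha x\partial_x)(k+y+\alpha y\partial_y)-xy\big)c_k
\end{equation}
through lower $c$'s, with coefficients polynomial in $\alpha$. At $\alpha=0$ this
operator is $k(k+x+y)$, which is invertible on power series. Each $c_k$ therefore
has a limit, in which the operator $s$ becomes the number $x-y$. Thus
$e^{-2\gamma/\alpha}\Psi$ tends to the solution $\chi\simeq w^{2\gamma_R}$ of
(\ref{ode}) with $\alpha=0$ and $s=2(\gamma_L-\gamma_R)$. At each order in the
$\gamma_j$ the series in $w$ converges for $w<1$. The differential equation,
which is smooth in $\alpha$, carries the limit to $\eta\to0$. Up to a real factor
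independent of $m$, we conclude that
\begin{equation}
Z=\Pi(2\gamma_L-2\gamma_R)\,C/\Gamma(m),\qquad C=\lim_{\eta\to0}\eta^m\chi .
\label{Z}
\end{equation}

The substitution $w=\tanh^2r$, $\Phi\propto w^{s/2+1/4}\eta^{m/2}\chi$ turns
(\ref{ode}) into $-\Phi''+U\Phi=-m^2\Phi$, with the potential (\ref{pot}). The
solution that starts as $r^{1/2+2\gamma}$ grows as $C(e^r/2)^m$, so $C$ is the
Jost function up to normalization. For $a=1$ the potential has the
P\"oschl--Teller form, and
\begin{equation}
C_{a=1}=\frac{\Gamma(1+2\gamma)\,\Gamma(m)}
{\Gamma(\frac{1+m}2+\gamma+i\epsilon)\,\Gamma(\frac{1+m}2+\gamma-i\epsilon)} .
\label{free}
\end{equation}
For other $a$ the potential differs from this one by a bounded, exponentially
decaying function. Iteration of the Volterra equation\cite{jost} then shows that
$C/C_{a=1}$ is analytic in ${\rm Re}\,m\ge0$ and tends to $1$ at large $|m|$,
uniformly for small complex $\gamma_j$. By Stirling's formula and Cauchy's
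estimate, the Taylor coefficients of $(\partial_L+\partial_R)\ln C$ grow at most
as $\ln|m|$.

We can now insert (\ref{Z}) in (\ref{JZ}) and use Carlson's theorem to return to
$m=iV$. The derivative $\partial_L+\partial_R$ annihilates $\Pi$. The phase of
$C$ equals $\Theta$, up to a term independent of the $\gamma_j$. Therefore
\begin{equation}
I=-\frac{\gamma_L\gamma_R}{\pi\gamma}\,(\partial_L+\partial_R)\,\Theta .
\label{phase}
\end{equation}
The operator $(\gamma_L\gamma_R/\gamma)(\partial_L+\partial_R)$ sends $U$ to
$U_1$. The usual variation $\delta\Theta=-V^{-1}\int\delta U\,\Phi^2dr$ then
gives Eq.~(\ref{main}). The series for ${\rm Im}\,J$ converges at small
$\gamma_j$, where $C$ is analytic and nonzero. Since $C$ cannot vanish at real
$V\ne0$, the sum continues analytically to all positive $\gamma_j$.

Two earlier solutions test the formula. For $a=1$, Eqs.~(\ref{free}) and
(\ref{phase}) give the Landauer current with transmission
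$4\gamma_L\gamma_R/((\omega-\epsilon)^2+\gamma^2)$. As $a\to2$ the potential is
again of P\"oschl--Teller form, and (\ref{free}) holds with $\epsilon^2$
replaced by $\epsilon^2-4\gamma_L\gamma_R$. At $T=0$ this gives
\begin{equation}
\frac{dI}{dV}=\frac1{4\pi}\,
\frac{16\gamma_L\gamma_R\,\omega^2}{(\omega^2-\kappa^2)^2+4\gamma^2\omega^2}
\bigg|_{\omega=V/2},\qquad
\kappa^2=\epsilon^2+(\gamma_L-\gamma_R)^2 .
\end{equation}
This is the $g=1/2$ result of Ref.~\onlinecite{kg}, with its full dependence on
detuning and asymmetry.

For general $a$, the linear conductance between the edges is
${\cal T}e^{*2}/ah$, where
\begin{equation}
{\cal T}=2a\int_0^\infty U_1\Phi_0^2\,dr
\label{lin}
\end{equation}
and $\Phi_0$ is the regular zero-energy solution with $\Phi_0\simeq r$ at large
$r$. A dot has conductance $g{\cal T}e^2/h$. A Hall bar containing an antidot
has two-terminal conductance $\nu(1-{\cal T})e^2/h$.

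The resonance in ${\cal T}$ always has a single maximum, at $\epsilon=0$. To see
this, note that $U>-1/\sinh^22r$. This lower bound has the positive zero-energy
solution $w^{1/4}\,{}_2F_1(\frac12,\frac12;1;w)$, which grows linearly in $r$.
Hence $\Phi_0$ and the zero-energy Green function of $U$ are positive.
Increasing $\epsilon^2$ raises $U_0$, and so lowers $\Phi_0$ at every point.

At high temperature, $\gamma\ll1$, the integral (\ref{main}) is dominated by
small $r$, where $U_1$ does not depend on $a$. It gives the sequential current
$(2\gamma_L\gamma_R/\gamma)(n_F(\epsilon-\mu_L)-n_F(\epsilon-\mu_R))$, with $n_F$
the Fermi function. At zero temperature all parameters are large in our units,
and the WKB phase is exact. For $V>0$ the whole nonlinear line shape is then one
quadrature,
\begin{equation}
I=\frac1{2\pi}\int_{U<V^2}\frac{U_1\,dr}{\sqrt{V^2-U}},
\end{equation}
with the two terms $\frac14$ dropped from (\ref{pot}).

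The universal line shape appears when $T\to0$ at fixed $\gamma_L\gamma_R$, $V/T$
and
\begin{equation}
\xi=4\gamma_L\gamma_R\,\kappa^{-2a}(2\pi T)^{2a-2}.
\end{equation}
The wave function is pushed to large $r$, and after a shift of $r$ the potential
becomes $4(e^{-2r}+\xi e^{-2ar})$. This is the point-contact equation of
Ref.~\onlinecite{blz}. For a dot with $1/2<g<1$, the conductance depends only on
$\kappa/T^{1-g}$. That is the scaling law of Refs.~\onlinecite{kf,moon}, with
its tuning parameter and temperature scale now determined.

For an antidot at $\nu=1/3$, the same limit describes the flanks of the
resonance and gives the function computed in Ref.~\onlinecite{moon}. When one
exponential dominates, $\Phi_0$ is a Bessel function $K_0$, and we may use
$\int_0^\infty\zeta^{2b-1}K_0^2(\zeta)\,d\zeta=2^{2b-3}\Gamma(b)^4/\Gamma(2b)$.
At small $\xi$ this gives
${\cal T}\simeq X^2\equiv\xi\,\Gamma(\frac13)^4/3\Gamma(\frac23)$. At large $\xi$
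it gives $1-{\cal T}\simeq2/(405\,\xi^3)$. The conductance therefore has the tail
$KX^{-6}e^2/h$, with
\begin{equation}
K=\frac{2}{1215}\bigg(\frac{\Gamma(1/3)^4}{3\,\Gamma(2/3)}\bigg)^3\simeq3.35 .
\end{equation}
This agrees with Ref.~\onlinecite{fls}. The Monte Carlo estimate\cite{moon} was
$2.6\pm0.2$.

Close to the center of a nearly symmetric resonance, one-parameter scaling fails
to give the leading value of $1-{\cal T}$. Write $\Phi_0\to r-r_0$, so that
${\cal T}=2a\,\partial r_0/\partial\ln(\gamma_L\gamma_R)$ at fixed $\kappa$. For
$\gamma\gg1,\kappa$ the leading potential is $\bar U=4^{a+1}\gamma^2e^{-2ar}$,
for which $\Phi_0=K_0(\bar U^{1/2}/a)/a$ and ${\cal T}=1$. The first correction
is $\delta U=(16\kappa^2+(4-2a)\bar U)e^{-2r}$. It shifts $r_0$ by
$\int\delta U\,\Phi_0^2\,dr$, which is proportional to
$(\gamma_L\gamma_R)^{-1/a}$. Restoring the temperature, we find
\begin{equation}
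1-{\cal T}\simeq\frac{\Gamma(1/a)^4}{a^3\,\Gamma(2/a)}
\Big(\frac{2\pi aT}{\gamma}\Big)^{2/a}
\bigg(\frac{\kappa^2}{(2\pi T)^2}+\frac{2-a}{4(2+a)}\bigg),
\end{equation}
as long as the right side is small. The first term belongs to the scaling
function, and the second does not. At the center of a symmetric $\nu=1/3$
antidot resonance the familiar $T^4$ law is absent, and the two-terminal
conductance is
\begin{equation}
G\simeq\frac{e^2}{3h}\,\frac1{1134}\Big(\frac{2\pi T}{\gamma}\Big)^6 .
\end{equation}

The solution has definite limits. It describes a single level, so all energies
must lie below the level spacing and the bulk gap, and direct tunneling between
the edges must be negligible. As is usual, we have identified the steady current
with the analytic sum of its perturbation series. Condition (\ref{line}) was used
in both halves of the derivation. Without it the low-temperature scaling
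function should be unchanged, but we have no formula for the crossover. The same
condition excludes electron tunneling through a dot between two $\nu=1/3$ edges,
for which $a=3$. For that geometry our result supplies only the scaling limit.

\end{document}
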